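\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Convergence and runaway of the rolling tachyon\\ in open string field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}

In $2002$, Moeller and Zwiebach found, in a truncation of Witten's open string field theory,
that the tachyon which leaves the unstable vacuum does not settle in the stable one, but oscillates with a growing amplitude.
In the full theory this motion is described by a formal series in the harmonics $e^{nt}$ of the unstable mode.
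In the two standard gauges, those of Siegel and of Schnabl, the convergence of this series was supported only by numerical evidence.
We prove that in both gauges every component of the string field converges for all times, and that no nonzero component stays bounded.
The tachyon coefficients are of size $2^{-n^2+o(n^2)}$ in Siegel gauge and $\pi^{-n^2+o(n^2)}$ in Schnabl gauge.

In Schnabl gauge we also prove that the tachyon changes sign infinitely often, with mean spacing $2\log\pi$.

\section{Introduction}

This paper deals with the decay of an unstable flat D-brane in Witten's open bosonic string field theory \cite{Witten}.
The unknown $\Psi$ has one component for each state of the Fock space of the open string, and the field equation is
\begin{equation}\label{eom}
Q\Psi+\Psi*\Psi=0,
\end{equation}
where $Q$ is the BRST operator and $*$ is Witten's product. The solution $\Psi=0$ is linearly unstable.
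In units where $\alpha'=1$, the equation $Q\Psi=0$ has the growing mode
$$
\Psi_1=c\,e^{X^0}(0)|0\rangle,
$$
where $X^0$ is the time coordinate of the string and $b,c$ are the ghosts. The rolling tachyon \cite{Sen}
which starts from this mode in the infinite past is the formal series
\begin{equation}\label{series}
\Psi=\sum_{n\ge1}\Psi_n,\qquad Q\Psi_n=-\sum_{j=1}^{n-1}\Psi_j*\Psi_{n-j},
\end{equation}
in which $\Psi_n$ depends on time like $e^{nt}$. To solve the recursion one fixes a gauge. In Siegel gauge,
\begin{equation}\label{siegel}
\Psi_n=-\int_0^\infty b_0e^{-\ell L_0}\sum_{j=1}^{n-1}\Psi_j*\Psi_{n-j}\;d\ell ,\qquad n\ge2,
\end{equation}
so that $\Psi_n$ is a sum of tree diagrams. In Schnabl gauge, $\Psi_n$ is an explicit integral of dimension $n-1$,
found by Schnabl \cite{Schnabl} and by Kiermaier, Okawa, Rastelli and Zwiebach \cite{KORZ}.
Equation \eqref{eom} couples infinitely many fields through time derivatives of all orders, so the usual Cauchy theory is not available.
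Whether \eqref{series} defines a solution, and how this solution behaves for large $t$, must be decided from the series itself.

The first computations were made in Siegel gauge, keeping finitely many fields. Moeller and Zwiebach \cite{MZ}
and Fujita and Hata \cite{FH} observed oscillations of growing amplitude. Coletti, Sigalov and Taylor \cite{CST} computed the first
six tachyon coefficients of \eqref{series} in a truncation, and gave numerical evidence that the series converges for all times.
In Schnabl gauge the same picture was found numerically in \cite{Schnabl,KORZ}. Schnabl fitted the coefficients by $n^{-0.38n^2}$
and pointed out that a proof of convergence was missing; Gaussian fits are discussed in \cite{Longton}.
The meaning of the oscillations is still debated, see \cite{Ellwood,HS,BEF}.

The closest analytic result is due to Kiermaier, Okawa and Soler \cite{KOS}. They constructed another representative of the
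rolling tachyon, whose tachyon coefficients factorize into a Selberg integral and an integral of fixed dimension. They deduced that these
coefficients behave like $(\pi/2)^{-n^2}$, so that the tachyon component of their solution converges.
No such factorization is known in the two standard gauges. In Siegel gauge even the integrands are not explicit,
since they involve the uniformization of diagrams with arbitrarily many vertices.

Here we settle the convergence problem in both gauges, for all components and without truncation, and we find the
exact rate of growth of the tachyon.

\subsection{Main results}

Let $\cO$ be a monomial in the creation operators of the matter and ghost fields. The corresponding component of $\Psi$ is
\begin{equation}\label{comp}
\psi_\cO(t)=\sum_{n\ge1}\langle \cO e^{-nX^0},\Psi_n\rangle\,e^{nt},
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the BPZ product per unit volume. The tachyon is the coefficient of $c_1|0\rangle$. We write it as
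$$
T(t)=\sum_{n\ge1}\tau_ne^{nt},\qquad \tau_1=1,\qquad a_n=|\tau_n| .
$$
The Feynman rules express all these coefficients as finite dimensional integrals. We recall these standard formulas in
Sections \ref{sec-def}, \ref{sec-schnabl} and \ref{sec-siegel-intro}, and take them as the definition of the formal solution. Set
$$
\gamma=\log2\quad\hbox{in Siegel gauge},\qquad \gamma=\log\pi\quad\hbox{in Schnabl gauge}.
$$

\begin{theorem}\label{th1}
In either gauge, for every $\cO$ there is a constant $C$ such that, for $n\ge2$,
\begin{equation}\label{mainbound}
|\langle \cO e^{-nX^0},\Psi_n\rangle|+\sum_{j=1}^{n-1}|\langle \cO e^{-nX^0},\Psi_j*\Psi_{n-j}\rangle|
\le e^{-\gamma n^2+Cn\log n}.
\end{equation}
Hence every component of $\Psi$, of $Q\Psi$ and of $\Psi*\Psi:=\sum_{j,k}\Psi_j*\Psi_k$ converges absolutely and locally uniformly
for $t\in\CC$, and \eqref{eom} holds in every component at all times.
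\end{theorem}

The constant $\gamma$ is optimal, and it governs the large time behavior.

\begin{theorem}\label{th2}
In either gauge,
\begin{equation}\label{rate}
\log a_n=-\gamma n^2+o(n^2),
\end{equation}
and, as $t\to+\infty$ outside a set of density zero,
$$
\log|T(t)|=(1+o(1))\,\frac{t^2}{4\gamma}.
$$
Moreover, if $\psi_\cO$ does not vanish identically, then $|\psi_\cO(t)|\to\infty$ as $t\to+\infty$ outside a set of density zero.
\end{theorem}

\begin{theorem}\label{th3}
In Schnabl gauge there are a set $G$ of integers of density one, and times $t_n=(2\log\pi+o(1))n$, $n\in G$, such that
$$
(-1)^{n-1}T(t_n)\ge\exp\Bigl((1+o(1))\frac{t_n^2}{4\log\pi}\Bigr).
$$
The number of sign changes of $T$ in $[0,t]$ is $(1+o(1))\,t/(2\log\pi)$. The number of all the complex zeros of $T$
with real part at most $t$, counted modulo $2\pi i$, has the same asymptotics.
\end{theorem}

Some comments are in order. By \eqref{rate}, the fit $n^{-0.38n^2}$ does not give the true asymptotics.
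By Theorem \ref{th2}, the runaway is not an effect of truncation, and in the Fock basis $\Psi$ converges neither to the
stable vacuum nor to any other state. Ellwood's proposal \cite{Ellwood} that it tends to the stable vacuum is formulated
in a different basis, about which we make no claim. The components depend on the gauge, as the two values of $\gamma$ show.
Finally, in Siegel gauge we determine the growth of $|T|$, but we do not prove that $T$ changes sign infinitely often.

\subsection*{Notations}

We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$. The logarithmic capacity is denoted by $\operatorname{cap}$, so that
$\operatorname{cap}[-h,h]=h/2$. The letters $C$ and $\theta$ denote large and small positive constants, independent of $n$.
A set $E$ of times has density zero if $|E\cap[0,t]|=o(t)$. For the classical facts of function theory and potential theory we refer to
\cite{Ahlfors,Ransford}.

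\section{General strategy}

Each diagram which contributes to $\Psi_n$ is a disk with $n+1$ boundary punctures. We map it to the upper half plane,
with the test state at infinity and the $n$ copies of $\Psi_1$ at real points $x_1<\dots<x_n$. The scale is fixed by the local
coordinate of the test state. The integrand is then $\Delta(x)^2$, times factors which turn out to contribute only $e^{O(n\log n)}$.
If the punctures stay in $[-h,h]$, then $\Delta(x)^2$ is at most of order $(h/2)^{n^2}$, and this is attained by points which follow the arcsine law.
The rate is therefore decided by the length of the interval available to the punctures. The same balance, between a maximal length
and a Selberg integral, underlies the computation in \cite{KOS}.

In Schnabl gauge the interval is explicit, and $h=2/\pi$. In Siegel gauge, Koebe's theorem only gives $h\le2$, which is precisely
the value for which no decay follows. We observe that the local coordinate always extends univalently to a plane with two slits.
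This gives $h\le1$ for all trees. The bound is sharp, because the inner faces of a diagram collapse onto the real axis when the
punctures become dense. To handle all components we also bound the Jacobians of the Schwinger parameters.
These are singular when many vertices merge, but remain integrable, at the cost of a factor $Cn$ for each edge.

Gaussian decay of the coefficients forces the sum to be large for most times. It does not force changes of sign,
since the even terms could dominate the odd ones. To exclude this in Schnabl gauge we bound $a_{n-1}a_{n+1}/a_n^2$ from below by means of
the variance of the center of mass of a Coulomb gas. The bound is exactly the average value imposed by \eqref{rate},
so it must be almost an equality for most $n$.

Section \ref{sec-diag} describes the integrands. Sections \ref{sec-schnabl} and \ref{sec-siegel} contain the geometry of the two gauges.
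Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec-conv}, and Theorem \ref{th3} in Section \ref{sec-osc}.

\section{String diagrams}\label{sec-diag}

\subsection{Definition}\label{sec-def}

Consider a disk with $n+1$ boundary punctures, with a local coordinate $\xi$ at one of them, called the root.
It has a unique uniformizing coordinate $z$, with values in the upper half plane, such that near the root
\begin{equation}\label{F}
z=F(\xi)=-\frac1\xi+\sum_{k\ge1}f_k\xi^k .
\end{equation}
After reflection $F$ is univalent in the unit disk, and it omits the other punctures $x_1<\dots<x_n$.
By the area theorem and its usual corollary, any such function satisfies
\begin{equation}\label{area}
|f_k|\le1,\qquad |z|\le2\ \hbox{ for every value $z$ omitted by $F$}.
\end{equation}
On the space of pairs $(F,x)$, the string measure is the differential form
\begin{equation}\label{omega}
\omega_\cO=\Bigl\langle F\circ\bigl(e^{\beta}\,\cO e^{-nX^0}\bigr)(0)\ \prod_{i=1}^n\bigl(c(x_i)+dx_i\bigr)e^{X^0}(x_i)\Bigr\rangle,
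\qquad
\beta=\oint\frac{d\xi}{2\pi i}\,\frac{dF(\xi)}{F'(\xi)}\,b(\xi).
\end{equation}
Here $dF=\sum\xi^kdf_k$, the differentials anticommute with the ghosts, and the bracket is the free field correlator on the half plane.
This is the usual measure with antighost insertions, see \cite{SZ}, written in the coordinate $z$.
The local coordinates at the $x_i$ drop out, since $\Psi_1$ is a primary of weight zero annihilated by $b_k$, $k\ge0$.

In each gauge, $\langle\cO e^{-nX^0},\Psi_n\rangle$ is the sum of the integrals of $\omega_\cO$ over finitely many oriented families of
diagrams of dimension $n-1$, which we call cells. Likewise $\langle\cO e^{-nX^0},\Psi_j*\Psi_{n-j}\rangle$ is a sum of integrals over faces
of these cells. The cells and faces are described in Sections \ref{sec-schnabl} and \ref{sec-siegel-intro}.

\subsection{Properties}

\begin{prop}\label{prop-form}
For each $\cO$ there are $N$ and $C$ such that
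$$
\omega_\cO=\Delta(x)^2\sum_{I\subset\{1,\dots,n\}}\ \sum_{J\subset\{1,\dots,N\}}P_{I,J}\;dx_I\wedge df_J,\qquad |P_{I,J}|\le Cn^N .
$$
For the tachyon, the form is $\pm\Delta(x)^2\,d(x_2-x_1)\wedge\dots\wedge d(x_n-x_{n-1})$.
\end{prop}

\begin{proof}
Since $dF/F'=O(\xi^3)$, we have $\beta=\sum_{k\ge2}\beta_kb_k$, where $\beta_k$ is a polynomial one-form in finitely many $f_j$.
Next, $F$ is the composition of $-1/F=\xi+O(\xi^3)$ with the inversion which defines the BPZ product. The first map acts on states by
$\exp(\sum_{k\ge2}v_kL_k)$, where $v_k$ is a polynomial in the $f_j$. The operators $b_k$ and $L_k$, $k\ge2$, lower the level.
The test state thus becomes a finite sum of monomial states, whose coefficients are polynomials in $n$, $f_1,\dots,f_N$ and
$df_1,\dots,df_N$. The monomials and the polynomials do not depend on $n$.

Each term is computed by Wick's theorem. The exponentials give $\Delta(x)^2$. A timelike oscillator of index $k$ gives a multiple of
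$\sum_ix_i^k$, and a spacelike one gives zero. The ghost number of the monomial fixes the number of factors $c(x_i)$, and their
correlator is a fixed polynomial in their positions. The bound follows from \eqref{area}.

For the tachyon the test state is $c_0c_1e^{-nX^0}$. It is annihilated by $b_k$ and $L_k$, $k\ge2$. Exactly one factor $c(x_i)$ survives, and
its correlator does not depend on $x_i$. We get $\pm\Delta^2\sum_i(-1)^{i-1}dx_1\wedge\cdots\widehat{dx_i}\cdots\wedge dx_n$, which is the stated form.
\end{proof}

We separate the size of a configuration from its shape by writing
$$
x_i=\frac{x_1+x_n}2+hu_i,\qquad h=\frac{x_n-x_1}{2},\qquad -1=u_1<u_2<\dots<u_n=1 .
$$
The shapes $u$ form a simplex $\Sigma_n$, which is the moduli space of the punctured disk. The tachyon form becomes the measure
\begin{equation}\label{mn}
d\mm_n=2h^{n^2-2}\,\Delta(u)^2\,dh\,du_2\cdots du_{n-1}.
\end{equation}

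\subsection{Vandermonde determinants}

\begin{prop}\label{prop-vdm}
If $x_1,\dots,x_n\in[-h,h]$, then
\begin{equation}\label{vdm-up}
\Delta(x)^2\le(4n)^n(h/2)^{n(n-1)}.
\end{equation}
For large $n$ there is a set $\cB_n\subset\Sigma_n$, on which $u_{i+1}-u_i\le4/n$ for all $i$, such that
\begin{equation}\label{vdm-low}
\int_{\cB_n}\Delta(u)^2\,du\ge2^{-n^2}e^{-Cn\log n}.
\end{equation}
\end{prop}

\begin{proof}
In the Vandermonde determinant, replace $x^k$ by the monic Chebyshev polynomial of $[-h,h]$, which is bounded by $2(h/2)^k$.
Hadamard's inequality gives \eqref{vdm-up}.

Let $u_i^0=-\cos(\pi(i-1)/(n-1))$. These are the zeros of the monic polynomial defined by $P(\cos\vartheta)=-2^{2-n}\sin\vartheta\,\sin((n-1)\vartheta)$.
We have $|P'(u_i^0)|\ge2^{2-n}$, hence $\Delta(u^0)^2=\prod|P'(u_i^0)|\ge2^{-n^2}$. The gaps of $u^0$ lie between $2/n^2$ and $\pi/(n-1)$.
Let $\cB_n$ be the box $|u_i-u_i^0|\le n^{-3}$, $1<i<n$. In this box each distance $u_j-u_i$ is at least $(1-1/n)(u_j^0-u_i^0)$.
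Thus $\Delta(u)^2\ge e^{-Cn}2^{-n^2}$, and \eqref{vdm-low} follows.
\end{proof}

\section{Schnabl gauge}\label{sec-schnabl}

We begin with this gauge, where the conformal maps are elementary. By \cite{Schnabl,KORZ} there is one cell,
with parameters $r\in[0,1]^{n-1}$. The diagram is a half infinite cylinder of circumference $L$, with coordinate $s$.
The root is at $s=0$, with $s=\frac2\pi\arctan\xi$, and the other punctures are at $s_i$, where
$$
L=2+r_1+\dots+r_{n-1},\qquad s_i=1+r_1+\dots+r_{i-1}.
$$
The product $\Psi_j*\Psi_{n-j}$ is the face $r_j=1$. The normalized coordinate is
$$
z(s,L)=-\frac2L\cot\frac{\pi s}L,\qquad x_i=z(s_i,L).
$$
In particular $x_n=-x_1=h(L):=\frac2L\cot\frac\pi L$, which increases from $0$ to $2/\pi$ as $L$ goes from $2$ to $\infty$. We also have
\begin{equation}\label{zs}
\partial_sz=\frac{2\pi}{L^2\sin^2(\pi s/L)}=\frac{2\pi}{L^2}+\frac\pi2z^2,\qquad \partial_Lz=-\frac{z+s\,\partial_sz}{L}.
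\end{equation}
Conversely, any $(h,u)\in(0,2/\pi)\times\Sigma_n$ determines $L$, then the $s_i$, and then the numbers $r_i=s_{i+1}-s_i>0$.
Let $D_n$ be the set where $r_i\le1$ for all $i$.

\begin{prop}\label{prop-schnabl}
In Schnabl gauge, $|x_i|\le2/\pi$, $|\partial_{r_j}x_i|\le C$ and $|\partial_{r_j}f_k|\le C_k$. Moreover $\tau_n=(-1)^{n-1}\mm_n(D_n)$ for $n\ge2$, and
\begin{equation}\label{sch-low}
a_n\ge\pi^{-n^2}e^{-Cn\log n}.
\end{equation}
\end{prop}

\begin{proof}
The bounds follow from \eqref{zs}, and from the fact that $f_k$ is a polynomial in $L^{-2}$. With our notations,
formulas (3.4)--(3.6) of \cite{Schnabl} read $\tau_n=(-1)^{n-1}\int\Delta(x)^2\mathcal J\,dr$, where
$$
\mathcal J=\Bigl(\frac{2\pi}{L^2}\Bigr)^{n-1}\Bigl(\frac2L-\frac1\pi\sin\frac{2\pi}L\Bigr)\sin^2\frac\pi L\ \prod_{i=1}^n\frac1{\sin^2(\pi s_i/L)}
=2h'(L)\prod_{i=2}^{n-1}\partial_sz(s_i,L).
$$
This is the Jacobian of $r\mapsto(2h,x_2,\dots,x_{n-1})$. Hence $\tau_n=(-1)^{n-1}\mm_n(D_n)$, in agreement with Proposition \ref{prop-form}.

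If $u\in\cB_n$ and $L\le\sqrt n$, then \eqref{zs} gives $r_i\le(4h/n)L^2/2\pi\le1$. So $D_n$ contains $(0,h(\sqrt n))\times\cB_n$.
As $h(\sqrt n)=\frac2\pi(1-O(1/n))$, \eqref{sch-low} follows from \eqref{mn} and \eqref{vdm-low}.
\end{proof}

For instance $a_2=(2h(3))^3/3=64/(243\sqrt3)$, which is the value found in \cite{CST,Schnabl}.

\section{Siegel gauge}\label{sec-siegel}

\subsection{Introduction}\label{sec-siegel-intro}

Iteration of \eqref{siegel} gives one cell for each planar rooted trivalent tree with $n$ leaves. There are at most $4^n$ such trees.
Each of the $n-1$ vertices has one edge $e$ which leads towards the root, and this edge has a length $\ell_e\in(0,\infty)$.
One of these edges is the root edge, of length $\ell_0$, and the others are called internal. The products $\Psi_j*\Psi_{n-j}$
are the faces $\ell_0=0$. We allow $\ell_0=0$ throughout this section.

We regard the leaves as half lines, and we prolong the root edge by a half line. This gives a metric tree $\Theta$ with $n+1$ ends and
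$n+1$ faces. To the geodesic line which bounds the $k$-th face, $0\le k\le n$, we glue a flat strip
$$
S_k=\{(\sigma,U):\ \sigma\in\RR,\ 0\le U\le\pi/2\}
$$
along its side $U=0$. The union of the $S_k$ is the diagram. Over each edge lies a strip of width $\pi$, and three such strips meet at each vertex,
according to Witten's rule. Over the half line at the root, $\xi=e^{-\varrho+i\vartheta}$, where $\varrho\ge0$ is the distance along the half line
and $\vartheta\in[0,\pi]$ is the transverse coordinate. In the coordinate $z$, the side $U=\pi/2$ of $S_k$ is the interval
$I_k=(x_k,x_{k+1})$, with $x_0=-\infty$ and $x_{n+1}=+\infty$.

We also use the double of the diagram, which is the punctured $z$ sphere. Each edge becomes a flat cylinder of circumference $2\pi$,
each vertex gives two cone points, and each $S_k$ gives an open strip $\hat S_k$ of width $\pi$. The flat metric is
$|\varphi|^{1/2}|dz|$, where $\varphi$ is holomorphic away from the punctures.

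We need the covering theorem of Giddings, Martinec and Witten \cite{GMW} and Zwiebach \cite{Zwiebach}; see also \cite{SZ} for the signs.

\begin{theorem}[\cite{GMW,Zwiebach}]\label{th-cover}
For each tree, the map from the internal lengths to the shape $u\in\Sigma_n$ is one to one. The images for different trees are disjoint,
and cover $\Sigma_n$ up to a null set. The orientations given by the Feynman rules all induce the same orientation of $\Sigma_n$.
\end{theorem}

Let $h_*(u)$ be the value of $h$ for the diagram of shape $u$ with $\ell_0=0$. Inserting the root edge replaces $F(\xi)$ by
$e^{-\ell_0}F(e^{-\ell_0}\xi)$, and $x$ by $e^{-\ell_0}x$. Theorem \ref{th-cover} and \eqref{mn} therefore give
\begin{equation}\label{an-siegel}
a_n=\mm_n\{h<h_*(u)\}=\frac2{n^2-1}\int_{\Sigma_n}h_*(u)^{n^2-1}\Delta(u)^2\,du .
\end{equation}

\subsection{Position of the punctures}

\begin{prop}\label{prop-slit}
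For every diagram, $F$ extends univalently to $\Omega=\CC\setminus\{iy:\ y\in\RR,\ |y|\ge1\}$. The complement $K$ of $F(\Omega)$
has capacity $1/2$ and lies in $\{|z|\le1\}$. In particular $|x_i|\le1$.
\end{prop}

\begin{proof}
The right and left halves of the unit $\xi$ disk are the ends, at the root, of the strips $\hat S_0$ and $\hat S_n$.
Letting $\varrho$ range over $\RR$, we identify these two strips with the half planes $\Re\xi>0$ and $\Re\xi<0$.
The strips are disjoint from each other, from the two copies of $\Theta$, and from the $x_i$. This gives the extension, and $x_i\in K$.

The map $\xi=2\zeta/(1-\zeta^2)$ sends the unit disk onto $\Omega$, and $2F=-1/\zeta+O(\zeta)$. Hence $\operatorname{cap}K=1/2$.
The last claim is \eqref{area}, applied to $2F$ as a function of $\zeta$.
\end{proof}

\subsection{Bounds on derivatives}

\begin{prop}\label{prop-der}
There is $\theta\in(0,1)$ such that, for every diagram and every edge with $\ell_e>0$,
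$$
|\partial_{\ell_e}x_i|\le C\,q_n(\ell_e),\qquad|\partial_{\ell_e}f_k|\le C_k\,q_n(\ell_e),\qquad
q_n(\ell)=\begin{cases}\ell^{\theta/n-1},&\ell\le1,\\ e^{-\ell/2},&\ell>1.\end{cases}
$$
\end{prop}

Note that $\int_0^\infty q_n\le Cn$, and that the bounds do not involve the other lengths.

\begin{proof}
Write $\ell=\ell_e$. Let $\Gamma$ be the middle circle of the cylinder of $e$, and $w$ a flat complex coordinate near $\Gamma$.
To increase $\ell$ is to cut along $\Gamma$ and to glue back with a translation in $w$. The coordinate $z$ depends smoothly on the lengths \cite{AB}.
Its derivative $\partial_\ell z$, at a fixed point of the cut surface, is a holomorphic function of $z\in\CC\setminus z(\Gamma)$.
It is $O(1/z)$ at infinity by \eqref{F}, and it jumps by $\pm z'(w)$ across $\Gamma$. This gives the Schiffer type formula
\begin{equation}\label{schiffer}
\partial_\ell z=\pm\frac1{2\pi i}\oint_\Gamma\frac{z'(w)^2}{z(w)-z}\,dw .
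\end{equation}

For $w\in\Gamma$ set $r=\max\bigl(U(w),\frac12\min(\ell,1)\bigr)\le\pi/2$. The open flat disk of center $w$ and radius $r$ is embedded in one of
the $\hat S_k$ or in the open cylinder of $e$. It contains no puncture and no cone point. Since $\log10>\pi/2$, it does not meet the circle $|\xi|=1/10$.
By Koebe's one quarter theorem,
\begin{equation}\label{koebe}
r|z'(w)|\le4|z(w)-z(p)|
\end{equation}
whenever $p$ is one of the $x_i$, a cone point, or a point of this circle. We insert this in \eqref{schiffer} and use Cauchy's estimates for the $f_k$.
It then suffices to prove that
\begin{equation}\label{goal}
\oint_\Gamma r^{-1}|z'(w)|\,|dw|\le Cq_n(\ell).
\end{equation}
We use Gr\"otzsch's inequality in the following form. If a function vanishes on a continuum which contains $z_1$ and $z_2$, and equals $1$
for $|z-z_1|\ge R$, then its Dirichlet integral is at least $2\pi/\log(4R/|z_1-z_2|)$.

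Assume first that $\ell>1$. The cylinder of $e$ lies in $\{|z|\le2\}$, by \eqref{area}. Consider the function which vanishes on the closed disk bounded by $\Gamma$,
grows linearly from $0$ to $1$ along the half cylinder on the side of the root, and equals $1$ beyond. Its Dirichlet integral is $4\pi/\ell$.
The disk contains some $x_j$, so that $|z(w)-x_j|\le16e^{-\ell/2}$. As $r\ge1/2$, \eqref{koebe} gives \eqref{goal}.

Assume now that $\ell\le1$. We claim that
\begin{equation}\label{holder}
r|z'(w)|\le Cr^{\theta/n}.
\end{equation}
For $r\ge1/10$ this follows from \eqref{koebe} and \eqref{area}. Let $r<1/10$, and let $D$ be the flat distance to $w$.
The function $U$ and the projection onto $\Theta$ are $1$-Lipschitz, and $\sigma$ is the arclength along a geodesic of $\Theta$.
The set $\{D<\rho\}$ therefore meets each $\hat S_k$ in a set of area at most $8\rho^2$. Its total area is at most $8(n+1)\rho^2$, and
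$$
\int_{2r<D<1}D^{-2}\le8(n+1)\Bigl(1+2\log\frac1{2r}\Bigr).
$$
Let $\chi$ be the function $\log(D/2r)/\log(1/2r)$, truncated between $0$ and $1$. Its Dirichlet integral is at most $Cn/\log(1/r)$.
There is a cone point $p$ at distance at most $U(w)+\ell/2\le2r$ from $w$, and $\chi$ vanishes on a path from $w$ to $p$.
Moreover $\chi=1$ for $|\xi|\le1/e$, hence for $|z|\ge6$, by \eqref{area} after scaling. Gr\"otzsch's inequality with $R=8$ gives
$|z(w)-z(p)|\le32\,r^{\theta/n}$, and \eqref{holder} follows from \eqref{koebe}. Since $\theta/n\le1/2$, the left hand side of \eqref{goal} is at most
$$
C\int_0^{\pi/2}\max(U,\ell/2)^{\theta/n-2}\,dU\le C\ell^{\theta/n-1}.
$$
This proves \eqref{goal}.
\end{proof}

\subsection{Dense configurations}

We now show that Proposition \ref{prop-slit} is sharp.

\begin{prop}\label{prop-dense}
For every $\eps>0$ there is $\eta>0$, independent of $n$, such that $h_*(u)\ge1-\eps$ whenever $\max_i(u_{i+1}-u_i)\le\eta$.
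\end{prop}

\begin{proof}
Take any sequence of diagrams with $\ell_0=0$ and $g:=\max_i(x_{i+1}-x_i)\to0$. We have to prove that $h\to1$.
As $\ell_0=0$, the set $K$ is the union of the closures of $\hat S_1,\dots,\hat S_{n-1}$. By symmetry we work in the upper half plane.
Let $U_k$ be equal to $U$ on $S_k$ and to $0$ elsewhere. We use two differential inequalities which are familiar for segregated densities \cite{CTV}.

First, $V=U_n-\sum_{k\ne n}U_k$ is superharmonic. Indeed it is harmonic inside the strips and across the edges of $S_n$.
Near any other edge it is minus the modulus of a harmonic function, and the vertices are removable. It is bounded, with boundary values
$\pi/2$ on $I_n$ and $-\pi/2$ on the other intervals. Hence $V\ge\pi/2-\arg(z-x_n)$, and $V>0$ for $\Re z>x_n$.
With the same argument for $S_0$ we get
\begin{equation}\label{width}
K\subset\{x_1\le\Re z\le x_n\}.
\end{equation}
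Second, $U_k$ is continuous, non negative, and harmonic where it is positive. It is thus subharmonic, and the Poisson formula gives
\begin{equation}\label{poisson}
U_k(z)\le\frac{g}{2\,\Im z},\qquad1\le k\le n-1 .
\end{equation}
The sum $U$ is also subharmonic, with $0\le U\le\pi/2$ and $|\nabla U|^2=|\varphi|$ almost everywhere. By Caccioppoli's inequality,
the functions $\varphi$ are bounded in $L^1_{loc}$ of the open half plane. Along a subsequence they converge locally uniformly
to a holomorphic function $\varphi_\infty$. Now $\varphi(F(\xi))=(\xi F'(\xi))^{-2}$. Taking $\xi=i/10$ and using \eqref{area},
we find a point with $|z-10i|\le1$ where $|\varphi|\ge11^{-2}$. Hence $\varphi_\infty\not\equiv0$.

Suppose that, along a further subsequence, $K$ contains a point with $\Im z\ge\delta>0$. It belongs to some $S_k$ with $1\le k\le n-1$.
From this point we follow the segment $\sigma=\mathrm{const}$ towards $I_k$, until it first reaches $\Im z=\delta/2$.
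By \eqref{poisson}, the flat length of this path is at most $g/\delta$, which tends to $0$. On the other hand the path stays in the compact set
$\{|z|\le1,\ \Im z\ge\delta/2\}$, where $\varphi_\infty$ has finitely many zeros. It crosses a fixed closed horizontal band, between the heights
$\delta/2$ and $\delta$, which contains none of them. Its flat length is therefore bounded from below, a contradiction.

Thus $\max_K|\Im z|\to0$. By \eqref{width}, $K$ lies in a rectangle of width $2h$ whose height tends to $0$. This gives
$1/2=\operatorname{cap}K\le h/2+o(1)$. Since every subsequence has a further subsequence with this property, $h\to1$.
\end{proof}

\section{Convergence and growth}\label{sec-conv}

\subsection{Bounds on $\Psi_n$}

We prove Theorem \ref{th1}. By Propositions \ref{prop-schnabl} and \ref{prop-slit}, in both gauges $|x_i|\le2e^{-\gamma}$.
Then \eqref{vdm-up} gives $\Delta(x)^2\le e^{-\gamma n^2+Cn\log n}$ on all the cells and faces.

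Consider a cell or a face, of dimension $m\le n-1$, and a form $dx_I\wedge df_J$ of degree $m$ from Proposition \ref{prop-form}.
We expand its Jacobian determinant. In Schnabl gauge it is at most $m!\,C^m$ on the unit cube. In Siegel gauge it is at most
$m!\,C^m\prod_eq_n(\ell_e)$, by Proposition \ref{prop-der}. In both cases
$$
\int|dx_I\wedge df_J|\le n!\,(Cn)^n .
$$
There are at most $4^n$ cells, at most $4^n$ relevant faces, and $2^{n+N}$ pairs $(I,J)$. Hence all the integrals converge absolutely,
and \eqref{mainbound} holds.

A component of $Q\Psi_n$ is a fixed finite combination of components of $\Psi_n$, with coefficients which are polynomials in $n$.
It obeys the same bound. We may therefore multiply the recursion in \eqref{series} by $e^{nt}$ and sum over $n$, which gives \eqref{eom}. \qed

\subsection{Series with Gaussian coefficients}

The next statement is a simple form of the minimum modulus theorems for slowly growing entire functions, see \cite{Hayman}.

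\begin{prop}\label{prop-entire}
Let $g(y)=\sum_{n\ge1}g_ny^n\not\equiv0$, with $|g_n|\le Ce^{-\theta n^2}$, and let $M(t)=\max_{|y|=e^t}|g(y)|$.
Then $\log|g(e^t)|\ge\log M(t)-\sqrt t$ for all $t>0$ outside a set of density zero.
\end{prop}

\begin{proof}
We have $\log M(t)\le C(1+t^2)$. Let $y_k$ be the nonzero zeros of $g$, and $\lambda_k=\log|y_k|$. By Jensen's formula on the circle
$|y|=e^{2t+1}$, at most $C(1+t)$ of the $\lambda_k$ are smaller than $t\ge0$. By Hadamard's theorem, $g(y)=Ay^m\prod(1-y/y_k)$. Hence
$$
0\le\log M(s)-\log|g(e^s)|\le\sum_k\log\frac{1+e^{s-\lambda_k}}{|1-e^{s-\lambda_k}|}=\sum_k\log\coth\frac{|s-\lambda_k|}2 .
$$
We integrate over $s\in[0,t]$, with $t\ge1$. A zero with $\lambda_k\le t+1$ contributes at most $C$, and any other zero at most $Ce^{t-\lambda_k}$.
The total is at most $Ct$. The exceptional set thus has measure at most $C\sqrt t$ in $[t/2,t]$.
\end{proof}

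\subsection{End of proof}

We turn to Theorem \ref{th2}. The upper bound in \eqref{rate} is part of Theorem \ref{th1}. In Schnabl gauge the lower bound is \eqref{sch-low}.
In Siegel gauge, Proposition \ref{prop-dense} shows that $h_*\to1$ uniformly on $\cB_n$. Then \eqref{an-siegel} and \eqref{vdm-low} give
$a_n\ge2^{-n^2}e^{-o(n^2)}$. This proves \eqref{rate}.

By Theorem \ref{th1}, Proposition \ref{prop-entire} applies to every nonzero component. In that case $M(t)\ge\theta e^t$ for $t\ge0$, by Cauchy's
inequality, so that $|\psi_\cO(t)|\to\infty$ outside a set of density zero. For the tachyon,
$\max_na_ne^{nt}\le M(t)\le\sum_na_ne^{nt}$. By \eqref{rate}, $\log M(t)=(1+o(1))t^2/4\gamma$, and the theorem follows. \qed

\section{Oscillations in Schnabl gauge}\label{sec-osc}

In this section $\gamma=\log\pi$ and $a_n=\mm_n(D_n)$.

\subsection{Concentration}

Let $\mu_u=\frac1n\sum\delta_{u_i}$, and let $\mu_*$ be the arcsine law on $[-1,1]$. The following is the standard large deviation bound for a
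Coulomb gas, see \cite{BG}.

\begin{prop}\label{prop-ld}
Let $\eps>0$ and let $\mathcal V$ be a weak neighborhood of $\mu_*$. Then
$$
\mm_n\bigl\{h<2/\pi:\ h<2/\pi-\eps\ \hbox{ or }\ \mu_u\notin\mathcal V\bigr\}=o(a_n).
$$
\end{prop}

\begin{proof}
For every $R>0$,
$$
n^{-2}\log\Delta(u)^2\le\iint\max(\log|v-v'|,-R)\,d\mu_u(v)\,d\mu_u(v')+R/n .
$$
If $\mu_u\to\mu$ along a sequence with $n\to\infty$, the upper limit of the left hand side is thus at most $\iint\log|v-v'|\,d\mu\,d\mu$.
This is smaller than $-\log2$, unless $\mu$ is the equilibrium measure $\mu_*$. By compactness, $\Delta(u)^2\le2^{-n^2}e^{-\theta n^2}$ for
$\mu_u\notin\mathcal V$ and large $n$. For $h<2/\pi-\eps$ we use \eqref{vdm-up}. By \eqref{mn}, the measure of the set is at most
$\pi^{-n^2}e^{-\theta n^2}$ for large $n$, with a smaller $\theta$. We conclude with \eqref{sch-low}.
\end{proof}

\subsection{Three consecutive coefficients}

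\begin{prop}\label{prop-three}
We have $\displaystyle\liminf_{n\to\infty}\frac{a_{n-1}a_{n+1}}{a_n^2}\ge\frac1{\pi^2}$.
\end{prop}

\begin{proof}
Fix a nonzero smooth real function $\eta$ on $[-1,1]$ which vanishes at $\pm1$ and on an interval $[-\rho,\rho]$, $0<\rho<1$.

\medskip
\noindent{\it Step 1: localization of the constraint.}
Let $\tilde D_n\supset D_n$ be the subset of $(0,2/\pi)\times\Sigma_n$ where we require $r_i\le1$ only when $u_i$ and $u_{i+1}$ both lie in $[-\rho,\rho]$.
Let $\tilde a_n=\mm_n(\tilde D_n)$. Suppose that $h\ge1/\pi$ and that all the gaps of $u$ are at most $\rho^2/8$.
A gap with an endpoint outside $[-\rho,\rho]$ then lies at distance at least $\rho/2$ from the origin. On such a gap
$\partial_s(z/h)\ge\frac\pi2h(\rho/2)^2\ge\rho^2/8$ by \eqref{zs}, so that $r_i\le1$.
Hence on $\tilde D_n\setminus D_n$, either $h<1/\pi$ or some gap exceeds $\rho^2/8$. In the second case $\mu_u$ stays outside a fixed neighborhood of $\mu_*$.
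By Proposition \ref{prop-ld}, $\tilde a_n/a_n\to1$. Let $\EE_n$ be the expectation for the measure $\mm_n/\tilde a_n$ on $\tilde D_n$.
By the same proposition, $h\to2/\pi$ and $\mu_u\to\mu_*$ in probability.

\medskip
\noindent{\it Step 2: reduction to a variance.}
Let $y=(y_1,\dots,y_k)$ be the points of $u$ in $[-\rho,\rho]$. The condition which defines $\tilde D_n$ involves only $(h,y)$, and does not depend on $n$.
The other $m=n-2-k$ interior points $v_i$ range freely over $E=[-1,-\rho]\cup[\rho,1]$. Set
$$
Z_m(y)=\frac1{m!}\int_{E^m}\Delta(v)^2\prod_{i=1}^mW(v_i)\,dv,\qquad W(v)=(1-v^2)^2\prod_{j=1}^k(v-y_j)^2,
$$
with $Z_0=1$ and $Z_m=0$ for $m<0$. There is a positive measure $\Pi$ on the triples $(h,k,y)$, independent of $n$, such that
$$
\tilde a_n=\int h^{n^2-2}Z_{n-2-k}(y)\,d\Pi .
$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\frac{\sqrt{\tilde a_{n-1}\tilde a_{n+1}}}{\tilde a_n}\ge\EE_n\Bigl[h\,\frac{\sqrt{Z_{m-1}Z_{m+1}}}{Z_m}\Bigr].
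\end{equation}
Now $Z_m$ is the Hankel determinant of order $m$ of the moments of $W$ on $E$. If we multiply $W$ by $e^{\lambda v}$, Jacobi's identity
for determinants gives the classical Toda equation $\partial_\lambda^2\log Z_m=Z_{m-1}Z_{m+1}/Z_m^2$. At $\lambda=0$ it says that
\begin{equation}\label{toda}
Z_{m-1}Z_{m+1}/Z_m^2=\operatorname{Var}\Bigl(\sum v_i\ \Big|\ h,y\Bigr).
\end{equation}

\medskip
\noindent{\it Step 3: lower bound on the variance.}
We use the Cram\'er--Rao argument, with the integration by parts which is usual for Coulomb gases \cite{Johansson}.
Let $\EE'$ be the expectation given $(h,y)$. The density of $v$ is proportional to $e^{-H}$, with $H=-\log\Delta(v)^2-\sum\log W(v_i)$. Let
$$
Y=\sum_i\eta(v_i)\partial_{v_i},\qquad B=YH-\sum_i\eta'(v_i).
$$
The function $B$ is smooth on $E^m$, since $YH$ is a sum of difference quotients of $\eta$. As $\eta$ vanishes on $\partial E$,
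we have $\EE'[B\Phi]=\EE'[Y\Phi]$ for every smooth $\Phi$. Taking $\Phi=1$, $\Phi=\sum v_i$ and $\Phi=B$, we get $\EE'B=0$,
$\EE'[B\sum v_i]=n\,\EE'\!\int\eta\,d\mu_u$, and
$$
\EE'B^2=\EE'\Bigl[\sum_{i,j}\eta(v_i)\eta(v_j)\partial_i\partial_jH+\sum_i(\eta\eta')(v_i)\partial_iH-\sum_i(\eta\eta'')(v_i)\Bigr].
$$
By one more integration by parts, the last two sums contribute $\EE'\sum\eta'(v_i)^2$. Since $\eta$ vanishes at $\pm1$ and at the $y_j$,
the first sum equals $\sum_{i\ne j}(\eta(u_i)-\eta(u_j))^2/(u_i-u_j)^2$, where the indices now run over all the $n$ points. Therefore
$$
\EE'B^2\le n^2\,\EE'\cE(\eta,\mu_u),\qquad
\cE(\eta,\mu):=\iint\Bigl(\frac{\eta(v)-\eta(v')}{v-v'}\Bigr)^2d\mu(v)\,d\mu(v'),
$$
the integrand being $\eta'(v)^2$ on the diagonal. By the Cauchy--Schwarz inequality,
$$
\Bigl(\EE'\!\int\eta\,d\mu_u\Bigr)^2\le\operatorname{Var}\Bigl(\sum v_i\ \Big|\ h,y\Bigr)\ \EE'\cE(\eta,\mu_u).
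$$
Both functionals of $\mu_u$ are bounded and weakly continuous. By Step 1 they converge in $L^1$ to their values at $\mu_*$, and so do their
conditional expectations. With \eqref{cs} and \eqref{toda} we obtain
\begin{equation}\label{quot}
\liminf_{n\to\infty}\frac{\sqrt{a_{n-1}a_{n+1}}}{a_n}\ge\frac2\pi\ \frac{|\int\eta\,d\mu_*|}{\cE(\eta,\mu_*)^{1/2}}.
\end{equation}

\medskip
\noindent{\it Step 4: choice of $\eta$.}
For $\eta_0=1-v^2$ we have $\int\eta_0\,d\mu_*=1/2$ and $\cE(\eta_0,\mu_*)=\iint(v+v')^2d\mu_*d\mu_*=1$.
A point has zero capacity in $H^{1/2}(\RR)$. There are thus functions $\chi_j\in C_c^\infty(-1/2,1/2)$, equal to $1$ near $0$, which tend to $0$ in $H^{1/2}$.
As $\mu_*$ has a bounded density on $[-3/4,3/4]$, we have $\cE(\chi_j\eta_0,\mu_*)\le C\|\chi_j\|_{H^{1/2}}^2\to0$ and $\int\chi_j\eta_0\,d\mu_*\to0$.
We take $\eta=(1-\chi_j)\eta_0$ in \eqref{quot}. Since $\cE^{1/2}$ is a seminorm in $\eta$, the right hand side tends to $1/\pi$.
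\end{proof}

\subsection{End of proof}

We now prove Theorem \ref{th3}. We look for times at which one term of the series exceeds the sum of all the others, as in Hutchinson's criterion \cite{Hutchinson}.
Let $A_n$, $n\ge1$, be the least concave majorant of the sequence $\log a_n$, and set
$$
p_n=A_n-A_{n+1},\qquad d_n=p_n-p_{n-1}\ge0 .
$$
By \eqref{rate}, $A_n=-\gamma n^2+o(n^2)$. As $p_n$ is monotone, it follows that $p_n=2\gamma n+o(n)$. The Ces\`aro means of $d_n$ thus tend to $2\gamma$.
On the other hand, if $d_n>0$ then $A_n=\log a_n$, by minimality. Proposition \ref{prop-three} then gives
$$
d_n\le2\log a_n-\log a_{n-1}-\log a_{n+1}\le2\gamma+o(1).
$$
So $\limsup d_n\le2\gamma$, while the mean of $d_n$ is $2\gamma$. Since $3.1<\pi$, the set $G=\{n:\ d_n\ge2\log3.1\}$ has density one.

For $n\in G$ let $t_n=(p_{n-1}+p_n)/2=2\gamma n+o(n)$. These times increase with $n$. By concavity, for every $k$,
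$$
a_ke^{kt_n}\le e^{A_k+kt_n}\le a_ne^{nt_n}e^{-|k-n|d_n/2}.
$$
Summing two geometric series, we get
\begin{equation}\label{dom}
\sum_{k\ne n}a_ke^{kt_n}\le\frac{2}{2.1}\,a_ne^{nt_n}.
\end{equation}
Since $\tau_k=(-1)^{k-1}a_k$, this gives
$$
(-1)^{n-1}T(t_n)\ge\frac1{21}\,a_ne^{nt_n}=e^{\gamma n^2+o(n^2)},
$$
which is the first claim. In particular $T$ changes sign between $t_n$ and $t_{n+1}$ whenever $n$ and $n+1$ both belong to $G$.
These $n$ have density one, so there are at least $(1-o(1))t/2\gamma$ sign changes in $[0,t]$.
Conversely, by \eqref{dom} and Rouch\'e's theorem, $\sum\tau_ky^k$ has exactly $n$ zeros in $|y|<e^{t_n}$ for $n\in G$, one of which is $y=0$.
The ratio of consecutive elements of $G$ tends to $1$. Hence $T$ has $(1+o(1))t/2\gamma$ zeros modulo $2\pi i$ with real part at most $t$.
This also bounds the number of sign changes from above, and completes the proof. \qed

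\end{document}
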